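\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainclassification}[maintheorem]{Classification}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{mainexample}[maintheorem]{Example}
\theoremstyle{remark}
\newtheorem*{mainremark}{Remark}

\newcommand{\QQ}{\mathbb{Q}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fl}{\mathfrak{l}}
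\newcommand{\fm}{\mathfrak{m}}\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\tp}{\mathrm{top}}

\title{A classification of\\ nearly holomorphic automorphic forms\\ via boundary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the $(\fg,K)$-module of nearly holomorphic automorphic forms for congruence subgroups of all simply connected, almost $\QQ$-simple groups of Hermitian type, without any restriction on the weight. It is a direct sum of unitarizable simple modules and of modules of length two, which generalize the one generated by the Eisenstein series $E_2$. The multiplicity of each module of length two is the rank of a Siegel operator. This extends results of Shimura, Pitale--Saha--Schmidt, and Horinaga on symplectic groups. To realize these modules we lift cusp forms from the boundary far outside the range in which Klingen--Eisenstein series converge. As a result, Weissauer's theorem on the surjectivity of the Siegel operator extends to all levels, all vector-valued weights, and all Hermitian types, and we identify the obstruction in the limiting weight.

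\medskip\noindent
\textbf{nearly holomorphic modular forms $\cdot$ highest weight modules $\cdot$ Siegel operator $\cdot$ Maa\ss{} operators $\cdot$ symmetric cones}

\smallskip\noindent
\textbf{MSC Primary: 11F55, 11F70 $\cdot$ MSC Secondary: 11F46, 17B10, 32M15}
\end{abstract}

\section*{Introduction}

Nearly holomorphic automorphic forms are a basic tool in the arithmetic of $L$-functions. They arise as derivatives of holomorphic forms and as special values of Eisenstein series, and through Rankin--Selberg integrals they control the algebraicity of critical values~\cite{Sh00,HPSS}. In the guise of quasi-modular forms they also occur in Gromov--Witten theory, recently on orthogonal domains~\cite{OW}. Such applications require a structure theorem that reduces nearly holomorphic forms to holomorphic ones. The prototype is due to Shimura~\cite{Sh87}: on the upper half-plane they are sums of derivatives of holomorphic modular forms and of
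\[
  E_2(\tau)=1-\frac{3}{\pi y}-24\sum_{n\ge1}\sigma_1(n)e^{2\pi in\tau}.
\]

In higher dimension Shimura proved a structure theorem for weights that are large compared to the degree of near holomorphy~\cite[Proposition~14.2]{Sh00}. Pitale, Saha, and Schmidt~\cite{PSS} treated all weights for $\Sp_4$ by means of parabolic category~$\mathcal O$, and raised the problem of extending their results to higher degree and to other groups. Horinaga~\cite{Ho1,Ho2} then listed the indecomposable modules that can occur for $\Sp_{2n}$ over a totally real field.

We solve the problem for all Hermitian types. Let $\bG$ be a simply connected, almost $\QQ$-simple group such that $G=\bG(\RR)$ is of Hermitian type. We assume that $\bG$ is isotropic, since otherwise the space of all automorphic forms is semisimple. Then $G$ is a product of $d$ noncompact simple groups. Let $K$ be a maximal compact subgroup and $\fg=\fp^-\oplus\fk\oplus\fp^+$ the complexified Lie algebra, with signs chosen so that holomorphic means annihilated by~$\fp^+$. An automorphic form is \emph{nearly holomorphic} if it is annihilated by a power of~$\fp^+$. For a congruence subgroup $\Gamma$ we write $\cN(\Gamma)$ for the $(\fg,K)$-module of these forms on $\Gamma\backslash G$, and $\cM_\lambda(\Gamma)$ for the space of vector-valued holomorphic forms of weight~$\lambda$.

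\subsection*{The classification}

Let $N(\lambda)$ be the generalized Verma module of highest weight $\lambda$, let $L(\lambda)$ be its simple quotient, and let $N(\lambda)^\vee$ be its dual in category~$\mathcal O$. For simple $G$ let $\gamma_1,\gamma_2,\dots$ be the strongly orthogonal roots of Harish-Chandra, starting from the highest root and normalized by $(\gamma_j,\gamma_j)=2$. We put
\[
  h_r=\gamma_1+\dots+\gamma_r,\qquad
  \kappa_r=\tfrac1r(\rho,h_r),\qquad
  \nu(\lambda)=-(\lambda,\gamma_1),\qquad
  s_r(\lambda)=\nu(\lambda)-\kappa_r .
\]
A weight $\lambda$ has \emph{corank at least $r$} if $(\lambda,\gamma_1)=(\lambda,\gamma_r)$. We call a $K$-dominant weight $\mu$ \emph{exceptional of type $r$} if it has corank at least $r$, satisfies $s_r(\mu)=-1$, and $\mu-h_r$ is $K$-dominant. A maximal rational parabolic subgroup $P$ has \emph{type $r$} if the symmetric cone attached to it has rank $r$ in each simple factor of~$G$. On holomorphic forms the constant term $f\mapsto f_P$ is the Siegel operator, taken at all rational boundary components of that type at once.

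\begin{mainclassification}\label{main:classification}
There is an isomorphism of $(\fg,K)$-modules
\[
  \cN(\Gamma)\;\cong\;
  \bigoplus_\lambda L(\lambda)^{\oplus(\dim\cM_\lambda(\Gamma)-n_\lambda)}
  \;\oplus\;
  \bigoplus_\mu \big(N(\mu)^\vee\big)^{\oplus n_\mu}.
\]
We have $n_\mu=0$ unless $d=1$ and $\mu$ is exceptional of the type $r$ of some maximal rational parabolic subgroup~$P$. In that case there is a non-split exact sequence
\[
  0\longrightarrow L(\mu)\longrightarrow N(\mu)^\vee\longrightarrow L(\mu-h_r)\longrightarrow 0,
\]
and $n_\mu$ is the rank of the Siegel operator $f\mapsto f_P$ on $\cM_\mu(\Gamma)$. All composition factors of $\cN(\Gamma)$ are unitarizable.
\end{mainclassification}

\begin{mainremark}
\leavevmode
\begin{enumerate}[label=(\arabic*),nosep]
\item Every holomorphic form generates a simple module, and the center of the enveloping algebra acts semisimply on $\cN(\Gamma)$.
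\item Derivatives of holomorphic forms span $\cN(\Gamma)$ if and only if all $n_\mu$ vanish. This is always the case if $d>1$.
\end{enumerate}
\end{mainremark}

\begin{mainexample}
For $\Sp_{2n}$ over $\QQ$ the classical weight $(k_1\ge\dots\ge k_n)$ is exceptional of type~$r$ if $k_{n-r+1}=\dots=k_n=n-\frac{r+1}2$ and, when $r<n$, also $k_{n-r}\ge k_n+2$. We thus recover the list of Horinaga~\cite{Ho2} and obtain the multiplicities in addition. If $n=1$, then $\cM_\mu(\Gamma)$ consists of the constants, and the one module of length two is generated by~$E_2$. Unitary, orthogonal, and exceptional groups are discussed in Section~\ref{sec:realizations}.
\end{mainexample}

The earlier proofs use the detailed structure of category $\mathcal O$ and of induced representations for symplectic groups. We replace this by two uniform statements. The first is Proposition~\ref{prop:reducibility}, which implies that exponents outside the square-integrable range only contribute simple generalized Verma modules. The second is Lemma~\ref{la:injectivity}, by which the determinantal Maa\ss{} operator is injective on the constant terms that remain. The idea of combining this operator with positivity is due to Weissauer~\cite{We}, and the decomposition by cuspidal support was brought to the subject by Horinaga~\cite{Ho1}.

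\subsection*{The realization}

To find the multiplicities we have to construct forms with prescribed boundary values. Let $P$ have type~$r$. A cusp form of weight $\lambda$ on the boundary components attached to $P$ vanishes unless, in every simple factor, $\lambda$ has corank at least~$r$ and $s_r(\lambda)$ takes one and the same value (Lemma~\ref{la:density}). We then call $\lambda$ \emph{adapted} to $P$. The Klingen--Eisenstein series provides a lift if $\nu(\lambda)>2\kappa_r$, which is its range of convergence~\cite{Kl,BB,Ha}. Our second result lowers this bound to $\kappa_r+1$.

\begin{maintheorem}\label{main:lifting}
Let $\lambda$ be adapted to $P$, put $s=s_r(\lambda)$, and let $\Phi$ be a boundary cusp form for $P$ of weight $\lambda$ and level~$\Gamma$.
\begin{enumerate}[label=(\arabic*),nosep]
\item If $s>1$, or if $d>1$ and $s>0$, then $\Phi=\varphi_P$ for some $\varphi\in\cM_\lambda(\Gamma)$.
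\item If $d=1$ and $s=1$, then such a $\varphi$ exists if and only if $\langle\Phi,f_P\rangle_P=0$ for all $f\in\cM_{\lambda+h_r}(\Gamma)$. Here $\langle\,\cdot\,,\,\cdot\,\rangle_P$ is the Petersson pairing~\eqref{eq:pairing} on the boundary.
\end{enumerate}
\end{maintheorem}

\begin{mainremark}
For $d=1$ the bound $s>1$ is sharp; see Section~\ref{ssec:symplectic}. For $d=1$ and $s<1$ we make no claim on the image of the Siegel operator, and we do not treat non-linear covering groups.
\end{mainremark}

For the full Siegel modular group the range $s>1$ was reached by Weissauer~\cite{We} through Hecke summation. Kitaoka~\cite{Ki} noted that this method was not available for Klingen--Eisenstein series of higher level. The known results in higher level concern scalar weights at zero-dimensional cusps~\cite{Sh83}, squarefree level~\cite{BI}, weights in the range of coherent vanishing theorems, such as scalar weights $k\ge n+2$ for $\Sp_{2n}$~\cite{GM}, and sufficiently regular weights~\cite{Ho1}. Our proof requires no information on intertwining operators or $L$-functions. We glue boundary data to an approximate lift and correct it with a resolvent, as is familiar in rank one~\cite{CdV}.

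\subsection*{Structure of the paper}

Section~\ref{sec:modules} treats generalized Verma modules near their first reduction point. In Section~\ref{sec:local} we study forms that are invariant under a unipotent radical and compute the Maa\ss{} operator on them. The direct sum decomposition is proved in Section~\ref{sec:global}. In Section~\ref{sec:lifts} we construct the lifts and finish the proofs of both main results. Section~\ref{sec:realizations} spells them out for the individual groups.

\section{Highest weight modules near the first reduction point}\label{sec:modules}

In Sections~\ref{sec:modules} and~\ref{sec:local} the group $G$ is simple.

\subsection{Preliminaries on highest weight modules}

Fix a Cartan subalgebra $\ft\subset\fk$ and a positive system that contains the roots of $\fp^+$. We identify $\ft$ with its dual. Let $Z\in\ft$ be the element that acts by $\pm1$ on $\fp^\pm$ and by $0$ on $\fk$. For $K$-dominant $\lambda$ we write $F_\lambda$ for the simple $\fk$-module of highest weight $\lambda$, so that $N(\lambda)=\cU(\fg)\otimes_{\cU(\fk+\fp^+)}F_\lambda$.

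\begin{lemma}[Parthasarathy's inequality]\label{la:casimir}
Let $v$ be a vector of $K$-type $F_\tau$ in a unitary module on which the Casimir element acts as on $N(\lambda)$. If $|\tau+\rho|<|\lambda+\rho|$, then $v=0$. If $|\tau+\rho|=|\lambda+\rho|$, then $\fp^+v=0$.
\end{lemma}

\begin{proof}
Let $X$ run through an orthonormal basis of $\fp^+$. Writing out the Casimir element gives $2\sum_X\|Xv\|^2=(|\tau+\rho|^2-|\lambda+\rho|^2)\|v\|^2$.
\end{proof}

\begin{lemma}\label{la:semisimple}
Let $V$ be a $(\fg,K)$-module on which $\fp^+$ acts locally nilpotently. If $N(\lambda)$ is simple for every $F_\lambda\subset V^{\fp^+}$, then $V$ is a direct sum of such modules $N(\lambda)$.
\end{lemma}

\begin{proof}
The submodule $V_0$ generated by $V^{\fp^+}$ is a direct sum of modules $N(\lambda)\cong N(\lambda)^\vee$. These are cofree over $S(\fp^+)$, so that $H^1(\fp^+,V_0)=0$. Hence $(V/V_0)^{\fp^+}=0$, and $V=V_0$.
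\end{proof}

Fix $r$ and write $h=h_r$, $\kappa=\kappa_r$. We recall some structure theory from \cite[Chapter~III]{AMRT} and~\cite{FK}. The element $h$ is dominant and defines a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ with $\fg_{\pm2}\subset\fp^\pm$ and $\fp^+\subset\fg_{\ge0}$. Put
\[
  \fk^\flat=[\fg_2,\fg_{-2}],\qquad \fg^\flat=\fg_{-2}\oplus\fk^\flat\oplus\fg_2,
\]
and let $\fg'$ be the centralizer of $\fg^\flat$. Then $\fg^\flat$ is simple of tube type and rank $r$, we have $\fg_0=\fk^\flat\oplus\fg'$, and
\[
  Z'=Z-\tfrac12h
\]
lies in $\fg'$. If $a$ denotes the multiplicity of the restricted roots $\frac12(\gamma_j-\gamma_l)$, then
\begin{equation}\label{eq:kappa}
  \dim\fg_2=r+\tfrac a2\,r(r-1),\qquad \kappa_r=\kappa_1-\tfrac a2(r-1).
\end{equation}
A weight has corank at least $r$ precisely if it is orthogonal to the roots of $\fk^\flat$. In this case $(\lambda+\rho,h)=-r\,s_r(\lambda)$, and therefore
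\begin{equation}\label{eq:norms}
  |\lambda+h+\rho|^2-|\lambda+\rho|^2=2r\big(1-s_r(\lambda)\big).
\end{equation}

\subsection{Reducibility}

The next statement can be extracted from the tables in~\cite{EHW} and from known composition series. We give a uniform proof.

\begin{proposition}\label{prop:reducibility}
Let $\lambda$ have corank at least $r$ and put $s=s_r(\lambda)$.
\begin{enumerate}[label=(\arabic*),nosep]
\item If $s>-1$, then $N(\lambda)$ is simple and unitarizable.
\item If $\lambda$ is exceptional of type $r$, then the maximal submodule of $N(\lambda)$ is the simple module $N(\lambda-h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Lambda=\lambda+\rho$. By Jantzen's formula~\cite{Ja}, the sum of the characters of the proper terms in the Jantzen filtration of $N(\lambda)$, multiplied by the Weyl denominator, equals
\begin{equation}\label{eq:jantzen}
  \sum_\gamma\sum_{w\in W_K}\mathrm{sgn}(w)\,e^{w\sigma_\gamma\Lambda}.
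\end{equation}
Here $\gamma$ runs through the roots of $\fp^+$ with $\langle\Lambda,\gamma^\vee\rangle\in\ZZ_{>0}$, and $\sigma_\gamma$ is the reflection.

We first show that only roots of $\fg_2$ occur. Let $w_0$ be the longest element of the Weyl group of $\fg_0$. The algebra $\fg_{\ge0}$ is conjugate to the complexification of a maximal real parabolic subalgebra. Hence $\rho+w_0\rho$ is a multiple of $h$, namely $\kappa h$. If $(\gamma,h)=1$, then $w_0\gamma$ is a positive root, so that
\[
  (\rho,\gamma)=\kappa-(\rho,w_0\gamma)\le\kappa-\tfrac12 .
\]
The inequality also holds for roots of $\fp^+$ with $(\gamma,h)=0$. Indeed, one passes from $\gamma$ to $\gamma_1$ by adding compact simple roots, each of degree at most one, and so meets a root of degree one. Since $(\lambda,\gamma)\le(\lambda,\gamma_1)$, we obtain $(\Lambda,\gamma)\le-s-\frac12$ for all roots $\gamma$ of $\fp^+$ outside~$\fg_2$. If $s>-1$, this gives $\langle\Lambda,\gamma^\vee\rangle<1$. If $\lambda$ is exceptional, dominance of $\lambda-h$ yields $(\lambda,\gamma_1-\gamma)\ge(h,\gamma_1-\gamma)\ge1$, and then $(\Lambda,\gamma)<0$.

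Consequently, \eqref{eq:jantzen} is obtained by antisymmetrizing the corresponding sum for $\fg^\flat+\ft$ with the same parameter $\Lambda$. The latter belongs to a scalar generalized Verma module, of weight $s+1+\frac a2(r-1)$ by~\eqref{eq:kappa}. Its $\fk^\flat$-types are indexed by $m_1\ge\dots\ge m_r\ge0$. By~\cite{FK90} the contravariant form on such a type is a fixed positive form multiplied by
\begin{equation}\label{eq:pochhammer}
  \prod_{j=1}^r\prod_{l=0}^{m_j-1}\big(s+1+\tfrac a2(r-j)+l\big).
\end{equation}
For $s>-1$ this never vanishes. Thus \eqref{eq:jantzen} is zero and $N(\lambda)$ is simple. The contravariant form of $N(\lambda)$ remains non-degenerate when we increase $s$ by subtracting multiples of $Z$, and it is positive for large~$s$. This proves~(1).

For $s=-1$ the product has a simple zero if $m_r\ge1$ and no zero otherwise. The types with $m_r\ge1$ make up the character of the scalar module with parameter $\Lambda-h$. Hence \eqref{eq:jantzen} represents the character of $N(\lambda-h)$, which is simple by~(1). This proves~(2).
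\end{proof}

\section{Forms that are invariant under a unipotent radical}\label{sec:local}

\subsection{Holomorphic forms}

Choose root vectors $e_{\pm\gamma_j}$ that are complex conjugate to each other and have commutator $\gamma_j$. Put $e_\pm=\sum_{j\le r}e_{\pm\gamma_j}$ and $H=e_++e_-$. The non-negative eigenspaces of $H$ define the maximal parabolic subgroup $P=MU$ of type $r$. A calculation in $\mathfrak{sl}_2$ shows that the complexified Lie algebras satisfy
\begin{equation}\label{eq:parabolic}
  \fm+\fu=\Ad(\exp e_+)\fg_{\le0},\qquad \fu=\Ad(\exp e_+)\fg_{<0}.
\end{equation}
We have $\fm=\fl\oplus\fg'$ with $\fl=\fm\cap\fg^\flat$. Let $G^\ell$, $G'$, $G^\flat$ be the connected subgroups attached to $\fl$, $\fg'$, $\fg^\flat$. Then $M=G^\ell G'(K\cap M)$, and $K\cap M$ fixes $e_\pm$, $h$, and $Z'$. The derived group of $G^\ell$ is trivial or noncompact simple.

The real points of the $2$-eigenspace $\fu_2$ of $H$ form a Euclidean Jordan algebra of rank $r$. Let $y_0$ be its unit, $\delta$ its determinant, and $\Omega=G^\ell y_0\cong G^\ell/(K\cap G^\ell)$ its cone. We also view $\delta$ as a function on $U\backslash G/K$ by setting $\delta(m)=\delta(my_0)$ for $m\in M$. The modulus character of $P$ is $\delta^\kappa$.

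For $Y\in\fk^\flat$ let $\iota(Y)\in\fl$ be the projection of $\Ad(\exp e_+)Y$ along $\fu$. Then $\iota:\fk^\flat\to\fl$ is an isomorphism with $\iota(h)=-H$. We set $\iota=0$ on $\fk\cap\fg_{-1}$. In both cases \eqref{eq:parabolic} gives
\begin{equation}\label{eq:iota}
  \iota(Y)\equiv Y+[e_+,Y]\pmod{\fu}.
\end{equation}

A \emph{form of weight $\lambda$} is a $K$-equivariant map $v\mapsto\varphi^v$ from $F_\lambda$ to smooth functions. Let $F_\lambda^\tp$ be the highest eigenspace of $h$ in $F_\lambda$. It is a simple module for $\fk\cap\fg_0$, and the other eigenspaces add up to $(\fk\cap\fg_{-1})F_\lambda$.

\begin{definition}
A form $\varphi$ on $U\backslash G$ is \emph{top-valued} if $\varphi^v$ vanishes on $M$ for all $v\in(\fk\cap\fg_{-1})F_\lambda$.
\end{definition}

Since $G=UMK$, a top-valued form is determined by the functions $\varphi^v|_M$ with $v\in F_\lambda^\tp$.

\begin{lemma}\label{la:holomorphic}
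Let $\varphi$ be a form of weight $\lambda$ on $U\backslash G$.
\begin{enumerate}[label=(\arabic*),nosep]
\item It is holomorphic if and only if it is top-valued, the functions $\varphi^v|_M$ are annihilated by $\fp^+\cap\fg'$, and $\iota(Y)\varphi^v=\varphi^{Yv}$ on $M$ for all $Y\in\fk^\flat$. If $\lambda$ has corank at least $r$, the last condition says that $\varphi^v(ml)=\delta(l)^{\nu(\lambda)/2}\varphi^v(m)$ for $l\in G^\ell$.
\item If $\varphi$ is nearly holomorphic, then the functions $\varphi^v|_M$ are $\fl$-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Derivatives along $\fu$ vanish on $M$. By \eqref{eq:iota} we therefore have $[e_+,Y]\varphi^v=\iota(Y)\varphi^v-\varphi^{Yv}$ on $M$ for $Y\in\fk^\flat+(\fk\cap\fg_{-1})$. These elements $[e_+,Y]$ span $\fp^+\cap\fg_{>0}$, which proves~(1).

For (2), restriction to $M$ factors through $V/\fu V$, where $V$ is the module generated by $\varphi$. It has a finite filtration by highest weight modules. By right exactness we may assume that $V=N(\tau)=\cU(\fu)\cU(\fm)F_\tau$. The image of $F_\tau$ in $V/\fu V$ is stable under $\fl$ by~\eqref{eq:iota}, and $\fl$ commutes with $\fg'$.
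\end{proof}

\subsection{The Maa\ss{} operator}

Let $\Delta\in S^r(\fg_2)$ be the determinant. It is a $K$-highest vector of weight $h$ and is fixed by $K\cap M$. The Cartan component $F_{\lambda+h}\subset S^r(\fp^+)\otimes F_\lambda$ defines a differential operator $D$ from forms of weight $\lambda$ to forms of weight $\lambda+h$. We have $F_{\lambda+h}^\tp=\Delta\otimes F_\lambda^\tp$ and $(D\varphi)^{\Delta\otimes v}=\Delta\varphi^v$.

Assume from now on that $\lambda$ has corank at least $r$, and write $\nu=\nu(\lambda)$. Given a form $\varphi$ on $U\backslash G$, a vector $v\in F_\lambda^\tp$, and $m\in M$, we define a function $\psi$ on $\Omega$ by $\varphi^v(ml)=\delta(l)^{\nu/2}\psi(ly_0)$. After scaling $\Delta$ we have
\begin{equation}\label{eq:maass}
  (D\varphi)^{\Delta\otimes v}(ml)=\delta(l)^{\nu/2}\,(\cD\psi)(ly_0),\qquad
  \cD=\delta^{1+c}\,\delta(\partial)\,\delta^{-c},\qquad c=\tfrac a2(r-1).
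\end{equation}
This is the classical formula of Maa\ss{} on the tube domain of $G^\flat$; compare~\cite{KS}. To see it, note that $x\mapsto\varphi^v(mx)$ is the product of a holomorphic scalar form on $G^\flat$ with $\psi(\mathrm{Im}\,z)$. The operator $\delta(\partial_{\bar z})$ is covariant from antiholomorphic weight $c$ to $c+2$, which is the generalized Bol identity and reflects the zero of~\eqref{eq:pochhammer} at $s=-1$. It must be given by $\Delta$, the only semi-invariant of its weight in $S(\fg_2)$.

The operator $\cD$ is $G^\ell$-invariant. We normalize Harish-Chandra parameters $\eta\in\CC^r$ on $\Omega$ so that the half sum of positive roots is $(c,c-a,\dots,-c)$ and multiplication by $\delta^t$ adds $2t$ to every coordinate. By the formula for $\delta(\partial)$ on power functions~\cite[Proposition~VII.1.6]{FK}, the eigenvalue of $\cD$ at the parameter $\eta$ is
\begin{equation}\label{eq:capelli}
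  \prod_{j=1}^r\tfrac12(\eta_j-c).
  \qquad\text{In particular,}\qquad
  \cD\delta^t=b(t)\,\delta^t,\quad b(t)=\prod_{j=0}^{r-1}\big(t-\tfrac a2j\big).
\end{equation}
Observe that $b(-1)\ne0$, $b(0)=0$, and $b'(0)\ne0$.

Given a holomorphic form $\Psi$ of weight $\lambda+h$ on $U\backslash G$, let $\Psi^\natural$ be the top-valued form of weight $\lambda$ with $(\Psi^\natural)^v=\Psi^{\Delta\otimes v}$ on $M$ for $v\in F_\lambda^\tp$.

\begin{lemma}\label{la:natural}
If $\Phi$ is a holomorphic form of weight $\lambda$ on $U\backslash G$ and $\chi$ is smooth, then $D(\chi(\log\delta)\Phi)$ is top-valued. Further, $\delta\Psi^\natural$ is holomorphic, $\Psi^\natural$ is nearly holomorphic, and $D\Psi^\natural=b(-1)\Psi$.
\end{lemma}

\begin{proof}
For $X\in S^r(\fp^+)$ we have $X(\chi(\log\delta)\Phi^v)=(X\chi(\log\delta))\Phi^v$. On $M$ the first factor, as a functional of $X$, is invariant under the compact group generated by $iZ'$. It therefore vanishes on all eigenspaces of $h$ other than $S^r(\fg_2)$. This proves the first statement.

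The form $\delta\Psi^\natural$ is holomorphic by Lemma~\ref{la:holomorphic}, and $D\Psi^\natural=b(-1)\Psi$ then follows from \eqref{eq:maass} and~\eqref{eq:capelli}. The determinant in $S^r(\fu_2)$, viewed as a polynomial on $\fg$ and evaluated at $\Ad(g)Z$, is a nonzero multiple of $\delta(g)^{-1}$. Thus $\delta^{-1}$ is a matrix coefficient of a finite dimensional representation and is annihilated by a power of $\fp^+$. The same follows for $\Psi^\natural$.
\end{proof}

\section{From nearly holomorphic forms to boundary cusp forms}\label{sec:global}

We return to the group $\bG$ of the introduction. The results above are applied to each of the $d$ simple factors of $G$. We now write $h$, $H$, $Z'$ for the sums and $\delta$, $D$, $\cD$, $G^\ell$, $G'$ for the products over all factors.

\subsection{Automorphic forms}\label{ssec:automorphic}

By strong approximation $\Gamma\backslash G=\bG(\QQ)\backslash\bG(\bA)/K_f$ for a compact open subgroup $K_f$, and we work adelically. For a standard parabolic subgroup $R=M_RU_R$ we put $[G]_R=U_R(\bA)M_R(\QQ)\backslash\bG(\bA)$, and $\varphi_R$ denotes the constant term. Section~\ref{sec:local} applies to the functions $g\mapsto\varphi(gg_f)$ for each $g_f\in\bG(\bA_f)$. We extend $\delta$ to $\bG(\bA)$ in the usual way, using a good maximal compact subgroup $\mathbf K\supset K$.

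By~\cite[\S\S2--3]{BB} the rational root system has type $C_q$ or $BC_q$. For a suitable choice of $K$ and $\ft$, the standard maximal parabolic subgroups $P_1,\dots,P_q$ are in each simple factor those of Section~\ref{sec:local}, of types $r_1<\dots<r_q$. We write $H_j$ for the element $H$ attached to $P_j$. The subalgebras $\fl$, $\fg'$, $\fg^\flat$ are defined over $\QQ$. Throughout,
\[
  P=P_i,\qquad r=r_i,\qquad Q=P_1\cap\dots\cap P_i .
\]
Thus $Q$ contains $G'$ and meets $G^\ell$ in a minimal rational parabolic subgroup. No other standard parabolic subgroup is associate to $Q$.

Exponents are normalized by the square root of the modulus character. We say that a form has \emph{exponent $s$ along $P$} if left translation by $\exp(tH)$ acts on it with generalized eigenvalue $\delta(\exp tH)^{(s+\kappa_r)/2}$. A cuspidal exponent $\xi$ along $R$ is \emph{negative} if $\mathrm{Re}\,\xi(H_j)<0$ for all $P_j\supset R$.

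Let $\fS$ be a Siegel set. Let $x_j(g)$ be the logarithm of the simple root attached to $P_j$, evaluated on the torus part of $g$, and put $|x|=\max_jx_j$. We use the following standard facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:support} An automorphic form on $[G]_R$ is determined by its cuspidal components~\cite[I.3.7]{MW}. For every set $\fX$ of cuspidal data, the orthogonal projection onto $L^2_\fX$ extends to an equivariant projection $\varphi\mapsto\varphi^\fX$ on functions of uniform moderate growth. It retains the cuspidal components in $\fX$ and removes all others (\cite[\S2.9]{BPCZ}; for automorphic forms also \cite[III.3.2]{MW}). If $\varphi=\varphi^\fX$, we say that $\varphi$ is \emph{supported on} $\fX$.
\item\label{F:L2} An automorphic form is square-integrable if and only if all its cuspidal exponents are negative. The analogous criterion holds on $M_R(\QQ)\backslash M_R(\bA)^1$~\cite[I.4.11]{MW}.
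\item\label{F:growth} On $\fS$ an automorphic form is bounded by the terms attached to its cuspidal exponents, up to powers of $|x|$ and with rapid decay in the roots of the respective Levi subgroup. It differs from its constant term along $P_j$ by $O(e^{C|x|-Nx_j})$ for a fixed $C$ and all $N$~\cite[I.4.1, I.2.10]{MW}.
\item\label{F:reduction} Let $g,g'\in\fS$ and $\gamma\in\bG(\QQ)$, and let $g^{-1}\gamma^{-1}g'$ lie in a fixed compact set. Then $x_j(g')=x_j(g)+O(1)$, and $\gamma\in P_j(\QQ)$ if $x_j(g)$ is large.
\end{enumerate}

\subsection{Constant terms of nearly holomorphic forms}

\begin{lemma}\label{la:density}
Let $\varphi$ be a nearly holomorphic automorphic form on $[G]_P$.
\begin{enumerate}[label=(\arabic*),nosep]
\item It is left invariant under $[G^\ell,G^\ell]$ and under $U_Q(\bA)$.
\item If it has exponent $s$ along $P$, then it has exponent $s-\frac a2(r-r_j)$ along $P_j$ for $j<i$.
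\item If it is nonzero and holomorphic of weight $\lambda$, then $\lambda$ is adapted to $P$ and its exponent along $P$ is $s_r(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{la:holomorphic} the function $l\mapsto\varphi(lg)$ on $[G^\ell,G^\ell]$ is a matrix coefficient of a finite dimensional representation. It is left invariant under an arithmetic subgroup, and the group has no compact factors. By Borel's density theorem it is constant. Strong approximation for $U_Q$ completes the proof of~(1). Statement (2) follows from (1) and~\eqref{eq:kappa}.

In case (3), Lemma~\ref{la:holomorphic} and (1) show that $[\fk^\flat,\fk^\flat]$ acts trivially on $F_\lambda^\tp$, which is the condition on the corank. The split center $\RR_{>0}^d$ of $G^\ell$ acts on $\varphi$ by a positive character that is trivial on a unit group of rank $d-1$. This character is thus a power of $\delta$, and $\nu(\lambda)$ is the same in all factors.
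\end{proof}

We write $\varphi_P^+$ for the part of $\varphi_P$ whose exponents along $P$ have non-negative real part. Let $\cN_2(\Gamma)$ be the square-integrable part of $\cN(\Gamma)$. It is unitary, hence semisimple.

\begin{proposition}\label{prop:loewy}
The quotient $\cN(\Gamma)/\cN_2(\Gamma)$ is a direct sum of simple unitarizable modules $N(\lambda)$. Every holomorphic form generates a simple module.
\end{proposition}

\begin{proof}
By~\ref{F:L2} the equivariant map $\varphi\mapsto(\varphi^+_{P_j})_j$ has kernel $\cN_2(\Gamma)$. If $F_\lambda$ occurs among the holomorphic vectors in its image, then by Lemma~\ref{la:density} the weight $\lambda$ is adapted to some $P_j$ with $s_{r_j}(\lambda)\ge0$. Now apply Proposition~\ref{prop:reducibility} and Lemma~\ref{la:semisimple}. A holomorphic form of weight $\lambda$ generates a quotient of $N(\lambda)$. Either this quotient is unitary, or $N(\lambda)$ itself is simple.
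\end{proof}

\begin{definition}
Let $\lambda$ be adapted to $P$. A \emph{boundary cusp form} of weight $\lambda$ is a holomorphic automorphic form $\Phi$ of that weight on $[G]_P$ with $\Phi_{P\cap P_j}=0$ for all $j>i$. We write $\cS_P(\lambda)$ for the space of these forms. Let $\fX(P,\lambda)$ be the set of cuspidal data $(M_Q,\pi)$ such that all eigenvalues of $Z'$ on $\pi$ are at most $\lambda(Z')$.
\end{definition}

The last condition depends only on the class of $(M_Q,\pi)$. Indeed, the Weyl group of $M_Q$ consists of the signed permutations of $i$ letters. It is represented by rational points of the algebraic group with Lie algebra $\fg^\flat$, and these commute with $Z'$.

\begin{lemma}\label{la:support}
Every $\Phi\in\cS_P(\lambda)$ is a cuspidal form on $[G]_Q$ with data in $\fX(P,\lambda)$. If $\varphi$ is an automorphic form of weight $\lambda$ supported on $\fX(P,\lambda)$, then $\varphi_P$ is top-valued and its restriction to $M$ is annihilated by $\fp^+\cap\fg'$. The map $\varphi\mapsto\varphi_P$ is injective on automorphic forms supported on $\fX(P,\lambda)$.
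\end{lemma}

\begin{proof}
We have $\Phi=\Phi_Q$ by Lemma~\ref{la:density}. Its restriction to $M$ generates a highest weight module for $\fg'$, whose largest eigenvalue of $Z'$ is $\lambda(Z')$. This gives the first statement. Since $Z$ is a scalar on $F_\lambda$, the eigenvalues of $Z'$ on $(\fk\cap\fg_{-1})F_\lambda$ and on $(\fp^+\cap\fg')\otimes F_\lambda^\tp$ exceed $\lambda(Z')$. The corresponding functions on $M(\bA)$ thus have no cuspidal components and vanish by~\ref{F:support}. The last statement also follows from~\ref{F:support}, since $Q\subset P$.
\end{proof}

\subsection{Injectivity of the Maa\ss{} operator}

\begin{lemma}\label{la:injectivity}
Let $\lambda$ be adapted to $P$ with $s=s_r(\lambda)\ge0$. Let $u$ be a top-valued automorphic form of weight $\lambda$ on $[G]_P$, all of whose cuspidal components lie along $Q$ and have negative exponents. If $Du=0$, then $u=0$.
\end{lemma}

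\begin{proof}
Assume that $u\ne0$. We first extract a square-integrable piece, as in the construction of Franke's filtration~\cite{Fr}. To a cuspidal exponent $\xi$ of $u$ we attach the function
\[
  p_\xi(0)=0,\qquad p_\xi(r_j)=\tfrac1d\,\mathrm{Re}\,\xi(H_j)\quad(1\le j\le i).
\]
Let $\hat p_\xi$ be its least concave majorant on $[0,r]$, and let $J_\xi$ be the set of $j\ge1$ with $p_\xi(r_j)=\hat p_\xi(r_j)$. It contains $i$. Choose $\xi$ so that $\int\hat p_\xi$ is maximal and, subject to this, $J=J_\xi$ is maximal. Put $R=\bigcap_{j\in J}P_j$. Let $u'\ne0$ be the generalized eigencomponent of $u_R$ on which the split center of $M_R$ acts through $\xi$.

If $\xi'$ is a cuspidal exponent of $u'$, then $p_{\xi'}(r_j)=p_\xi(r_j)$ for $j\in J$, whence $\hat p_{\xi'}\ge\hat p_\xi$. Our choice forces $\hat p_{\xi'}=\hat p_\xi$ and $J_{\xi'}=J$. So at the remaining points $p_{\xi'}$ lies strictly below the linear interpolation of its values at $0$ and at $r_j$, $j\in J$. This is the criterion in~\ref{F:L2} for $M_R$. Hence the right translates of $u'$ are square-integrable on $M_R(\QQ)\backslash M_R(\bA)^1$.

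The form $u'$ is top-valued and satisfies $Du'=0$. Choose $v\in F_\lambda^\tp$ and $g\in G'\times\bG(\bA_f)$ so that $\psi(ly_0)=\delta(l)^{-\nu/2}u'^{\,v}(lg)$ is not identically zero. By~\eqref{eq:maass} we have $\cD\psi=0$. The function $\psi$ is invariant under $U_R\cap G^\ell$, so the invariant differential operators act on it through those of $M_R\cap G^\ell$. It is therefore a finite sum of generalized eigenfunctions. In each simple factor of $G$ their parameters have the form
\[
  \eta_l=\sigma_l-s+\eta'_l\qquad(1\le l\le r).
\]
Here $\sigma_l$ is the slope of $\hat p_\xi$ on $[l-1,l]$, and $\eta'$ is the parameter of a unitary spherical representation of the corresponding factor of $M_R\cap G^\ell$. The spherical function of such a representation is bounded. By the theorem of Helgason--Johnson~\cite{HJ}, $\mathrm{Re}\,\eta'$ then lies in the convex hull of the Weyl orbit of the half sum of positive roots of that group. In particular, $\mathrm{Re}\,\eta'_l\le c$.

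Since $\xi$ is negative, we have $\sigma_l\le\sigma_1<0$. Thus $\mathrm{Re}\,\eta_l<c$ for all $l$, and by~\eqref{eq:capelli} all eigenvalues of $\cD$ that occur in $\psi$ are nonzero. This contradicts $\cD\psi=0$.
\end{proof}

\subsection{The direct sum decomposition}

\begin{definition}
Let $\lambda$ be adapted to $P$ with $s_r(\lambda)\ge0$, and let $\Phi\in\cS_P(\lambda)$. A \emph{weak lift} of $\Phi$ is an automorphic form $\varphi$ of weight $\lambda$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item $\varphi$ is supported on $\fX(P,\lambda)$,
\item $\varphi$ has the generalized infinitesimal character of $N(\lambda)$,
\item all cuspidal exponents of $\varphi_P-\Phi$ are negative.
\end{enumerate}
\end{definition}

Weak lifts are unique. Indeed, a weak lift of $0$ is square-integrable, hence holomorphic by Lemma~\ref{la:casimir}. Its constant term along $P$ then has exponent $s_r(\lambda)\ge0$ and must vanish.

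\begin{proposition}\label{prop:key}
Let $\varphi$ be a weak lift of $\Phi$, and put $s=s_r(\lambda)$ and $f=D\varphi$. Then $f$ is square-integrable. If $f=0$, then $\varphi$ is holomorphic and $\varphi_P=\Phi$. Moreover:
\begin{enumerate}[label=(\arabic*),nosep]
\item If $d>1$ or $s>1$, then $f=0$.
\item If $d=1$, $s<1$, and $\varphi$ is nearly holomorphic, then $f=0$.
\item If $d=1$ and $s=1$, then $\varphi$ is nearly holomorphic and $f$ is holomorphic of the exceptional weight $\mu=\lambda+h$. If $f\ne0$, then $\varphi$ generates $N(\mu)^\vee$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $u=\varphi_P-\Phi$. Since $\Phi$ is holomorphic, $X\varphi$ has constant term $Xu$ for $X\in\fp^+$. By~\ref{F:L2} the forms $X\varphi$ and all their derivatives are square-integrable. If $f=0$, then $Du=0$, and Lemmas~\ref{la:support} and~\ref{la:injectivity} give $u=0$. Then $X\varphi=0$ by Lemma~\ref{la:support}.

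(1) Let $d>1$, and let $D_1$ and $D_2$ be the Maa\ss{} operators of two different factors. The form $D_1\varphi$ is square-integrable. In the second factor it has the same weight and infinitesimal character as $\varphi$, so it is holomorphic there by Lemma~\ref{la:casimir}. Hence $D_2D_1\varphi=0$ and $f=0$. If $d=1$ and $s>1$, then $f=0$ by Lemma~\ref{la:casimir} and~\eqref{eq:norms}.

(2) The form $u$ is nearly holomorphic. By Lemmas~\ref{la:density} and~\ref{la:support} its restriction to $M$ is annihilated by $[\fl,\fl]$ and by $\fp^+\cap\fg'$. On its part of exponent $s'$ the Casimir eigenvalue therefore differs from that of $N(\lambda)$ by $\frac r2(s'^2-s^2)$. If $u\ne0$, we conclude that $s>0$ and $s'=-s$. The functions $\psi$ attached to $u$ are then of the form $\delta^{-s}$ times a polynomial in $\log\delta$. On the upper half-plane that belongs to $\gamma_1$ they restrict to nearly holomorphic functions of $y$, that is, to polynomials in $y^{-1}$. This is impossible for $0<s<1$.

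(3) The form $f$ is holomorphic by Lemma~\ref{la:casimir} and~\eqref{eq:norms}. By Lemma~\ref{la:natural} the operator $D$ annihilates $u-b(-1)^{-1}f_P^\natural$. Lemma~\ref{la:injectivity} thus yields
\begin{equation}\label{eq:constant_term}
  \varphi_P=\Phi+b(-1)^{-1}f_P^\natural .
\end{equation}
In particular, $\varphi_P$ is nearly holomorphic, and so is $\varphi$.

Let $f\ne0$, and let $V$ be the module generated by $u$. Restriction to $M\times\bG(\bA_f)$ maps $V$ onto the $\fm$-module generated by the functions $u^v$, $v\in F_\lambda^\tp$. On this module $\fl$ acts by a character. For $\fg'$ it is a highest weight module that consists of cusp forms, and so it is simple. By Lemma~\ref{la:holomorphic} every holomorphic form in $V$ is then a multiple of $f_P$. Thus $V^{\fp^+}\cong F_\mu$ is the highest eigenspace of $Z$, and the projection onto it induces an embedding $V\subset N(\mu)^\vee$. By Lemma~\ref{la:casimir} the $K$-type $F_\lambda$ does not occur in the unitary module $L(\mu)$ generated by~$f$. It does occur in $V$, so that $V=N(\mu)^\vee$ by Proposition~\ref{prop:reducibility}.

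The part of exponent $-1$ of the constant term maps $\cU(\fg)\varphi$ onto $V$. The kernel embeds into $\cU(\fg)\Phi$, which is simple. If the kernel were nonzero, it would contain a holomorphic weak lift of $\Phi$. By uniqueness this would be $\varphi$, contrary to $f\ne0$.
\end{proof}

Let $d=1$, and let $\mu$ be exceptional of type $r=r_i$. Since $s_r(\mu)$ is strictly increasing in $r$, the index $i$ is determined by $\mu$. We write $W_\mu(\Gamma)$ for the space of all weak lifts of level $\Gamma$ of elements of $\cS_P(\mu-h)$. In all other cases we put $W_\mu(\Gamma)=0$.

\begin{proposition}\label{prop:decomposition}
The decomposition in Classification~\ref{main:classification} holds with $n_\mu=\dim DW_\mu(\Gamma)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:loewy} the holomorphic forms generate the socle of $\cN(\Gamma)$. It contains $L(\lambda)$ with multiplicity $\dim\cM_\lambda(\Gamma)$, and it contains $\cN_2(\Gamma)$. Modulo $\cN_2(\Gamma)$ the module $\cN(\Gamma)$ is generated by forms $\varphi$ for which all $\varphi_{P_j}^+$ are holomorphic. Let $\varphi$ be such a form, of weight $\lambda$. We may assume that it has the generalized infinitesimal character of $N(\lambda)$.

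Let $I$ be the set of indices $i$ for which $\lambda$ is adapted to $P_i$ and $s_{r_i}(\lambda)\ge0$. By~\ref{F:support} we can write $\varphi=\varphi_0+\sum_{i\in I}\varphi_i$, where $\varphi_i$ is supported on $\fX(P_i,\lambda)$ and $\varphi_0$ on the complement of these sets. Each summand has the properties that we assumed of $\varphi$.

We claim that $\varphi_0$ is square-integrable. Otherwise let $i$ be maximal with $\Phi=(\varphi_0)^+_{P_i}\ne0$. For $j>i$ the exponents of $(\varphi_0)_{P_j}$ along $P_j$ have negative real part. By Lemma~\ref{la:density} so do its exponents along $P_i$, and hence $\Phi_{P_i\cap P_j}=0$. Thus $i\in I$ and $\Phi\in\cS_{P_i}(\lambda)$. By Lemma~\ref{la:support} this contradicts the support of $\varphi_0$.

For $i\in I$, Lemma~\ref{la:density} shows that $\varphi_i$ is a weak lift of $(\varphi_i)^+_{P_i}$. By Proposition~\ref{prop:key} it is holomorphic or lies in $W_{\lambda+h}(\Gamma)$. So $\cN(\Gamma)$ is generated by its socle and the spaces $W_\mu(\Gamma)$.

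Choose a complement $W'_\mu$ to the kernel of $D$ in $W_\mu(\Gamma)$. Proposition~\ref{prop:key} gives a map $\bigoplus_\mu N(\mu)^\vee\otimes W'_\mu\to\cN(\Gamma)$. It is injective on the socle and hence injective. Its image together with the socle of $\cN(\Gamma)$ spans $\cN(\Gamma)$. A complement to the socle of the image inside the socle of $\cN(\Gamma)$ supplies the remaining summands.
\end{proof}

\section{Construction of lifts and the multiplicity formula}\label{sec:lifts}

\subsection{Existence of weak lifts}

\begin{proposition}\label{prop:existence}
Let $\lambda$ be adapted to $P$ and put $s=s_r(\lambda)$. Assume that $s\ge1$, or that $d>1$ and $s>0$. Then every $\Phi\in\cS_P(\lambda)$ has a weak lift of the same level.
\end{proposition}

\begin{proof}
We argue by induction on the $\QQ$-rank of $\bG$. Let $K_f$ be the level of $\Phi$.

\emph{Step 1: Extension to the boundary.}
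We construct holomorphic automorphic forms $\Phi_j$ of weight $\lambda$ on $[G]_{P_j}$ with
\begin{equation}\label{eq:compatible}
  (\Phi_j)_{P_j\cap P_l}=(\Phi_l)_{P_j\cap P_l}\qquad\text{for all }j,l.
\end{equation}
Put $\Phi_i=\Phi$, and $\Phi_j=0$ for $j>i$. For $j<i$ let $\bG_j$ be the isotropic simple factor of the Hermitian part of the Levi subgroup $M_j$ of $P_j$. It satisfies our standing assumptions, with the same $d$ and with $\QQ$-rank $q-j$.

For $g\in\bG(\bA)$ and $v\in F_\lambda$ consider the function $y\mapsto\Phi^v(yg)$ on $\bG_j(\bA)$. By Lemma~\ref{la:holomorphic} for $P_j$, it is a finite sum of right translates of components of boundary cusp forms for $P\cap\bG_j$. By Lemma~\ref{la:density} their exponent $s'$ satisfies $(r-r_j)s'=rs-r_j(s-\frac a2(r-r_j))$, that is, $s'=s+\frac a2r_j>s$. The induction hypothesis and Proposition~\ref{prop:key}(1) provide holomorphic lifts. We obtain a function on $\bG_j(\QQ)\backslash\bG_j(\bA)$ whose only cuspidal component is the given one, and it is unique by~\ref{F:support}. Let $\Phi_j^v(g)$ be its value at the identity.

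By uniqueness this function is $y\mapsto\Phi^v_j(yg)$. For the same reason $\Phi_j$ inherits from $\Phi$ its behavior under $KK_f$, under $U_{P_j}(\bA)$, under the centralizer of $\bG_j$ in $M_j$, and under $(P\cap M_j)(\QQ)$. Since $M_j(\QQ)=\bG_j(\QQ)(P\cap M_j)(\QQ)$, it is an automorphic form on $[G]_{P_j}$. It is holomorphic by Lemma~\ref{la:holomorphic}. Its only cuspidal component is $\Phi$, so that \eqref{eq:compatible} follows from~\ref{F:support}.

\emph{Step 2: An approximate lift.}
For $g\in\fS$ let $j(g)$ be the first index with $x_j(g)=|x(g)|$. Define $\Theta_0(g)=\Phi_{j(g)}(g)$ on a measurable set of representatives for $\bG(\QQ)\backslash\bG(\bA)$ in $\fS$. By the mean value property there is a convolution operator with smooth, compactly supported, matrix-valued kernel that produces forms of weight $\lambda$ and level $K_f$ and fixes the holomorphic ones. Let $\Theta$ be the image of $\Theta_0$. It has uniform moderate growth.

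Let $g\in\fS$ with $|x(g)|$ large, and let $y$ lie in the support of the kernel. By~\ref{F:reduction} we have $\Theta_0(gy)=\Phi_l(gy)$ for some $l$ with $x_l(g)\ge|x(g)|-O(1)$. By \eqref{eq:compatible} and~\ref{F:growth} this differs from $\Phi_{j(g)}(gy)$ by a rapidly decreasing term. Therefore
\begin{equation}\label{eq:approximation}
  X\Theta(g)=X\Phi_{j(g)}(g)+O\big(e^{-N|x(g)|}\big)\qquad\text{for }g\in\fS
\end{equation}
and for all $X\in\cU(\fg)$ and all $N$. In particular, $\cU(\fg)\fp^+\Theta$ consists of square-integrable functions.

\emph{Step 3: A spectral gap.}
Let $\fX\subset\fX(P,\lambda)$ be the finite set of cuspidal data of $\Phi$. Put $\Box=\sum_XX^*X$, where $X$ runs through an orthonormal basis of $\fp^+$. On forms of weight $\lambda$ this is half the difference between the Casimir eigenvalue of $N(\lambda)$ and the Casimir element. We claim that $\Box$ has a bounded inverse on forms of weight $\lambda$ and level $K_f$ in $L^2_\fX$.

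By Langlands' spectral decomposition~\cite[VI.2]{MW}, this space is built from finitely many families of representations, unitarily induced from twists of discrete representations of Levi subgroups $M_R$ with $R\supset Q$. The spectrum of $\Box$ is thus a finite union of points and closed half-lines, and each of its values is attained in one of these representations. If it contained $0$, one of them would contain a nonzero holomorphic form of weight~$\lambda$. The constant term of this form along $Q$ is nonzero. By~\ref{F:L2} its exponents along $P$ have real part at most $0$, whereas Lemma~\ref{la:holomorphic} gives the exponent $s>0$. This proves the claim.

\emph{Step 4: The correction.}
Let $w\in L^2_\fX$ be the solution of $\Box w=\Box\Theta^\fX$, and put
\[
  \varphi=\Theta^\fX-w .
\]
The form $w$ is $K$-finite and lies in the domain of all powers of the Casimir element. It is therefore a smooth vector and has uniform moderate growth. We have $\Box\varphi=0$ and $\cU(\fg)\fp^+\varphi\subset L^2_\fX$. Let $z$ be central in $\cU(\fg)$ and annihilate $N(\lambda)$. Then $z\varphi$ has values in $\cU(\fg)\fp^+\varphi$ and is annihilated by $\Box$, so that $z\varphi=0$ by Step~3. Hence $\varphi$ is an automorphic form that satisfies (i) and~(ii).

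To check (iii), fix $j\le i$ and put $g_t=\exp(tH_j)$. Let $m\in M_j(\bA)$ have height at most $e^{\epsilon t}$ for a small $\epsilon>0$. After reduction of $m$ modulo $M_j(\QQ)$, the point $g_tm$ lies in $\fS$ and $x_j$ is its largest coordinate. So \eqref{eq:approximation} shows that $\Theta_{P_j}-\Phi_j$ is $O(e^{-Nt})$ on $g_tm\mathbf K$. We take the constant term along $Q$ and integrate against cusp forms on $M_Q$, whose rapid decay takes care of the remaining $m$. It follows that the cuspidal coefficients of $(\Theta^\fX)_Q-\Phi$ decay rapidly along $g_t$. On the other hand, the translates of a compact set by $g_t$, $t\ge0$, lie in a Siegel set. Hence the normalized constant term of $w$ is square-integrable along $g_t$. As $\varphi_Q-\Phi$ is an exponential polynomial with cuspidal coefficients, its exponents satisfy $\mathrm{Re}\,\xi(H_j)<0$.
\end{proof}

\subsection{Green's formula}

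Let $d=1$, $s_r(\lambda)=1$, and $\mu=\lambda+h$. For $\Phi\in\cS_P(\lambda)$ and $\Psi\in\cS_P(\mu)$ we put
\begin{equation}\label{eq:pairing}
  \langle\Phi,\Psi\rangle_P=\int_{\mathbf K}\int_{M(\QQ)\backslash M(\bA)^1}
  \big\langle\Phi(mk),\Psi^\natural(mk)\big\rangle\,dm\,dk .
\end{equation}
The integrand is constant along $[G^\ell,G^\ell]$ and cuspidal along $G'$. Up to a constant this is the Petersson product on the boundary components.

The weight $\mu$ has corank exactly $r$, since $\mu-h$ is dominant. By Lemma~\ref{la:density} every holomorphic form $f$ of weight $\mu$ thus satisfies $f_P\in\cS_P(\mu)$. We have $\fX(P,\mu)=\fX(P,\lambda)$, since $(h,Z')=0$. Let $\cM^P_\mu(\Gamma)\subset\cM_\mu(\Gamma)$ be the subspace supported on this set. By Lemma~\ref{la:support} the Siegel operator maps it isomorphically onto the image of $\cM_\mu(\Gamma)$. Its elements are square-integrable by Lemma~\ref{la:density} and~\ref{F:L2}.

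\begin{proposition}\label{prop:green}
There is a constant $C\ne0$ such that $\langle D\varphi,f\rangle=C\,\langle\Phi,f_P\rangle_P$ for all $f\in\cM_\mu^P(\Gamma)$ and all $\Phi\in\cS_P(\lambda)$ with weak lift $\varphi$.
\end{proposition}

\begin{proof}
The formal adjoint of $D$ annihilates $f$, because $F_\lambda$ does not occur in $L(\mu)$. Integration by parts therefore gives a pointwise identity
\begin{equation}\label{eq:divergence}
  \langle D\varphi(g),f(g)\rangle=\sum_XX\,B_X(\varphi,f)(g).
\end{equation}
Here $X$ runs through a basis of the real Lie algebra, and $B_X$ is a fixed sesquilinear expression in the derivatives of its arguments.

By~\eqref{eq:constant_term} the exponents of $\varphi$ along $P$ are $\pm1$, and that of $f$ is $-1$. Both constant terms are invariant under $[G^\ell,G^\ell]$, which contributes to each cuspidal exponent a strictly negative combination of the simple roots with index $j<i$. Let $\delta_0$ be the modulus character of the minimal parabolic subgroup. On $\fS$ we obtain from~\ref{F:growth} that
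\begin{equation}\label{eq:flux_bound}
  B_X(\varphi,f)\ll\delta_0\cdot\max(1,|x|)^N\exp\Big(-\epsilon\sum_{j\ne i}x_j\Big)
\end{equation}
for some $N$ and $\epsilon>0$. The same bound holds for $B_X(\varphi_P,f_P)$. Recall that the Haar measure on $\fS$ has density $\delta_0^{-1}$.

Put $\varrho(g)=\max_{\gamma\in\bG(\QQ)}\log\delta(\gamma g)$. This is a proper Lipschitz function. On $\fS$ it equals $\log\delta+O(1)$, and it equals $\log\delta$ once $x_i$ is large. Let $\chi$ be smooth with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Then \eqref{eq:divergence} gives
\[
  \langle D\varphi,f\rangle=-\lim_{T\to\infty}\int_{\bG(\QQ)\backslash\bG(\bA)}
  \chi'(\varrho-T)\sum_X(X\varrho)\,B_X(\varphi,f).
\]
By~\eqref{eq:flux_bound} the region where $\sum_{j\ne i}x_j>\sqrt T$ contributes $o(1)$. On the rest of the support we have $x_i\gg T$. There \ref{F:reduction} allows us to integrate over $[G]_P$, and \ref{F:growth} allows us to replace $\varphi$ and $f$ by their constant terms. The second summand in~\eqref{eq:constant_term} contributes $O(e^{-T})$. What remains is independent of $T$ by homogeneity, and so
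\[
  \langle D\varphi,f\rangle=-\int_{[G]_P}\chi'(\log\delta)\sum_X(X\log\delta)\,B_X(\Phi,f_P).
\]

Let $\chi_1$ be smooth with $\chi_1=0$ on $(-\infty,-2]$ and $\chi_1=1$ on $[-1,\infty)$. We apply \eqref{eq:divergence} to $\chi_1(\log\delta)\Phi$ and $f_P$, multiply by $\chi(\log\delta)$, and integrate. This identifies the right hand side with
\[
  \int_{[G]_P}\big\langle D(\chi_1(\log\delta)\Phi),f_P\big\rangle .
\]
By Lemma~\ref{la:natural}, \eqref{eq:maass}, and~\eqref{eq:capelli}, this is a positive constant times
\[
  \langle\Phi,f_P\rangle_P\int_\RR b(\partial_t)\chi_1(t)\,dt=b'(0)\,\langle\Phi,f_P\rangle_P .\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main:lifting}]
Let $\varphi$ be the weak lift of $\Phi$ from Proposition~\ref{prop:existence}. Statement (1) follows from Proposition~\ref{prop:key}(1).

Consider case (2). If $\Phi$ is the constant term of a holomorphic form, then the projection of that form to $\fX(P,\lambda)$ is a weak lift and equals $\varphi$. Together with Proposition~\ref{prop:key} this shows that $\Phi$ has a holomorphic lift if and only if $D\varphi=0$. Since $D\varphi\in\cM^P_\mu(\Gamma)$, Proposition~\ref{prop:green} turns this into the stated condition.
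\end{proof}

\begin{proof}[Proof of Classification~\ref{main:classification}]
In view of Propositions~\ref{prop:reducibility}, \ref{prop:loewy}, and~\ref{prop:decomposition}, it remains to show that $DW_\mu(\Gamma)=\cM_\mu^P(\Gamma)$. By averaging we may assume that $K_f\subset\mathbf K$. Let $f\in\cM_\mu^P(\Gamma)$ be orthogonal to $DW_\mu(\Gamma)$. By Lemma~\ref{la:natural} the form $\Phi=\delta f_P^\natural$ lies in $\cS_P(\mu-h)$. Propositions~\ref{prop:existence} and~\ref{prop:green} give $\langle\Phi,f_P\rangle_P=0$. This pairing is the integral of $|f_P^\natural|^2$. Hence $f_P=0$, and $f=0$.
\end{proof}

\begin{corollary}\label{cor:global}
Assume that in every simple factor $\nu(\lambda)>\kappa_{r_1}+1$, or that $d>1$ and $\nu(\lambda)>\kappa_{r_1}$. Then every family $(\Phi_j)_j$ of holomorphic automorphic forms of weight $\lambda$ and level $\Gamma$ on the spaces $[G]_{P_j}$ that satisfies~\eqref{eq:compatible} is the family of constant terms of an element of $\cM_\lambda(\Gamma)$.
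\end{corollary}

\begin{proof}
Let $i$ be maximal with $\Phi_i\ne0$. Then $\Phi_i$ is a boundary cusp form, and $\kappa_{r_i}\le\kappa_{r_1}$. Its weak lift is holomorphic and has vanishing constant terms along $P_j$ for $j>i$. Subtract it and proceed by induction on $i$.
\end{proof}

\section{Modular realizations}\label{sec:realizations}

The constants that enter our results are listed below. Exceptional weights satisfy $\nu=\kappa_r-1$, and the analogues of $E_2$ have $\nu=\kappa_r+1$. Their constant term~\eqref{eq:constant_term} generalizes $1-3/(\pi y)$.

\begin{center}
\small
\begin{tabular}{@{}lcccccc@{}}
\toprule
 & $\mathfrak{sp}_{2n}(\RR)$ & $\mathfrak{su}(m,n)$ & $\mathfrak{so}^*(2n)$ & $\mathfrak{so}(2,n)$ & $\mathfrak e_{6(-14)}$ & $\mathfrak e_{7(-25)}$\\
\midrule
$a$ & $1$ & $2$ & $4$ & $n-2$ & $6$ & $8$\\
$\kappa_r$ & $n-\frac{r-1}2$ & $m+n-r$ & $2n-1-2r$ & $n-1,\ \frac n2$ & $11,\ 8$ & $17,\ 13,\ 9$\\
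\bottomrule
\end{tabular}
\end{center}

\subsection{Symplectic groups}\label{ssec:symplectic}

The classical weight $(k_1\ge\dots\ge k_n)$ corresponds to $\lambda=(-k_n,\dots,-k_1)$, so that $\nu(\lambda)=k_n$. By Theorem~\ref{main:lifting}, boundary cusp forms of degree $n-r$ and of any level lift to degree $n$ if $k_n>n-\frac{r-3}2$. By Corollary~\ref{cor:global} the restriction to the whole boundary is surjective for all vector-valued weights with $k_n\ge n+2$. Over a totally real field other than $\QQ$, it suffices that $k_n\ge n+1$ at all places.

Over $\QQ$ every exceptional weight $\mu$ is realized. Take a positive definite rational quadratic space of dimension $2k_n=2n-r-1$. As this is at least $2(n-r)$, its complexification contains a totally isotropic subspace with basis $z_1,\dots,z_{n-r}$. The polynomial
\[
  \prod_{l=1}^{n-r}\det\big((z_\alpha,y_\beta)\big)_{\alpha,\beta\le l}^{\,k_l-k_{l+1}}
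\]
in $n$ vectors $y_1,\dots,y_n$ is pluriharmonic and gives rise to holomorphic theta series of weight $(k_1,\dots,k_n)$~\cite{KV}. Their images under the Siegel operator are the theta series of degree $n-r$ with the same polynomial. These do not vanish for suitable congruence conditions. Hence $n_\mu>0$ for all sufficiently small $\Gamma$. For such $\Gamma$, Theorem~\ref{main:lifting}(2) shows that some boundary cusp form of weight $\mu-h_r$ has no holomorphic lift.

\subsection{Unitary groups}

Let $G=\mathrm{SU}(n,1)$ and let $\Gamma$ be neat. The weight $\lambda$ of holomorphic $n$-forms on the ball has $\nu(\lambda)=n+1$, and thus $s_1(\lambda)=1$. The exceptional weight $\mu=\lambda+\gamma_1$ is that of holomorphic $(n-1)$-forms. Its multiplicity $n_\mu$ is the rank of the restriction of these forms to the abelian varieties at the cusps.

For $G=\mathrm{SU}(n,n)$ and a zero-dimensional cusp, the only exceptional weight of type $n$ is the scalar weight $n-1$. The analogues of $E_2$ have scalar weight $n+1$, in accordance with the nearly holomorphic Eisenstein series found in~\cite{Sh83}.

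\subsection{Orthogonal and exceptional groups}

For $\mathfrak{so}(2,n)$ with $n$ even, the exceptional weight of type $2$ is the singular scalar weight $\frac n2-1$. Prescribed values at the zero-dimensional cusps are attained by a holomorphic form in every scalar weight $k>\frac n2+1$, provided that they are compatible with the stabilizers of the cusps. In weight $\frac n2+1$ they are attained precisely if they are orthogonal to the values of all forms of singular weight.

For $\mathfrak e_{7(-25)}$ the same statements hold at zero-dimensional cusps, with the scalar weights $8$ and $10$ in place of $\frac n2-1$ and $\frac n2+1$.

\begin{thebibliography}{99}
\small
\bibitem{AMRT} A.~Ash, D.~Mumford, M.~Rapoport, and Y.-S.~Tai. \emph{Smooth compactifications of locally symmetric varieties}. 2nd ed. Cambridge University Press, 2010.
\bibitem{BB} W.~L.~Baily and A.~Borel. Compactification of arithmetic quotients of bounded symmetric domains. \emph{Ann. of Math.} 84 (1966).
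\bibitem{BPCZ} R.~Beuzart-Plessis, P.-H.~Chaudouard, and M.~Zydor. The global Gan--Gross--Prasad conjecture for unitary groups: the endoscopic case. \emph{Publ. Math. IH\'ES} 135 (2022).
\bibitem{BI} S.~B\"ocherer and T.~Ibukiyama. Surjectivity of Siegel $\Phi$-operator for square free level and small weight. \emph{Ann. Inst. Fourier} 62 (2012).
\bibitem{CdV} Y.~Colin de Verdi\`ere. Pseudo-laplaciens II. \emph{Ann. Inst. Fourier} 33 (1983).
\bibitem{EHW} T.~Enright, R.~Howe, and N.~Wallach. A classification of unitary highest weight modules. \emph{Representation theory of reductive groups}. Progr. Math. 40. Birkh\"auser, 1983.
\bibitem{FK90} J.~Faraut and A.~Kor\'anyi. Function spaces and reproducing kernels on bounded symmetric domains. \emph{J. Funct. Anal.} 88 (1990).
\bibitem{FK} J.~Faraut and A.~Kor\'anyi. \emph{Analysis on symmetric cones}. Oxford University Press, 1994.
\bibitem{Fr} J.~Franke. Harmonic analysis in weighted $L_2$-spaces. \emph{Ann. Sci. \'Ecole Norm. Sup.} 31 (1998).
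\bibitem{GM} A.~Ghitza and S.~Mullane. Cohomological vanishing on Siegel modular varieties and applications to lifting Siegel modular forms. arXiv:1403.2451.
\bibitem{Ha} M.~Harris. Eisenstein series on Shimura varieties. \emph{Ann. of Math.} 119 (1984).
\bibitem{HJ} S.~Helgason and K.~Johnson. The bounded spherical functions on symmetric spaces. \emph{Adv. Math.} 3 (1969).
\bibitem{Ho1} S.~Horinaga. Nearly holomorphic automorphic forms on $\Sp_{2n}$ with sufficiently regular infinitesimal characters and applications. arXiv:2006.04668.
\bibitem{Ho2} S.~Horinaga. On the classification of $(\fg,K)$-modules generated by nearly holomorphic Hilbert--Siegel modular forms and projection operators. arXiv:2201.06766.
\bibitem{HPSS} S.~Horinaga, A.~Pitale, A.~Saha, and R.~Schmidt. The special values of the standard $L$-functions for $\mathrm{GSp}_{2n}\times\mathrm{GL}_1$. arXiv:2102.03100.
\bibitem{Ja} J.~C.~Jantzen. Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren. \emph{Math. Ann.} 226 (1977).
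\bibitem{KV} M.~Kashiwara and M.~Vergne. On the Segal--Shale--Weil representations and harmonic polynomials. \emph{Invent. Math.} 44 (1978).
\bibitem{Ki} Y.~Kitaoka. A note on Klingen's Eisenstein series. \emph{RIMS K\^oky\^uroku} 752.
\bibitem{Kl} H.~Klingen. Zum Darstellungssatz f\"ur Siegelsche Modulformen. \emph{Math. Z.} 102 (1967).
\bibitem{KS} B.~Kostant and S.~Sahi. The Capelli identity, tube domains, and the generalized Laplace transform. \emph{Adv. Math.} 87 (1991).
\bibitem{MW} C.~M\oe glin and J.-L.~Waldspurger. \emph{Spectral decomposition and Eisenstein series}. Cambridge University Press, 1995.
\bibitem{OW} G.~Oberdieck and B.~Williams. Quasi-modular forms for the orthogonal group and Gromov--Witten theory of Enriques surfaces. arXiv:2505.09535.
\bibitem{PSS} A.~Pitale, A.~Saha, and R.~Schmidt. Lowest weight modules of $\Sp_4(\RR)$ and nearly holomorphic Siegel modular forms. \emph{Kyoto J. Math.} 61 (2021).
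\bibitem{Sh83} G.~Shimura. On Eisenstein series. \emph{Duke Math. J.} 50 (1983).
\bibitem{Sh87} G.~Shimura. Nearly holomorphic functions on Hermitian symmetric spaces. \emph{Math. Ann.} 278 (1987).
\bibitem{Sh00} G.~Shimura. \emph{Arithmeticity in the theory of automorphic forms}. American Mathematical Society, 2000.
\bibitem{We} R.~Weissauer. \emph{Stabile Modulformen und Eisensteinreihen}. Lecture Notes in Math. 1219. Springer, 1986.
\end{thebibliography}

\end{document}
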